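# A short proof of the boundedness of the curved trilinear Hilbert transform

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Hu and Lie on the trilinear Hilbert transform along the moment curve, in its full range of exponents. The underlying smoothing inequality is proved from the Cauchy–Schwarz inequality, Parseval's identity and van der Corput's lemma. The argument works for any number of functions.

## 1. Introduction

Fix $n\ge2$ and signs $c_1,\dots,c_n\in\{\pm1\}$. For Schwartz functions $f=(f_1,\dots,f_n)$ on $\mathbb R$, put
$$H(f)(x)=\mathrm{p.v.}\int_{\mathbb R}\prod_{j=1}^n f_j(x+c_jt^j)\,\frac{dt}{t}.$$

**Theorem 1.** *Let $1<p_j\le\infty$ for all $j$, with $p_1,p_n<\infty$ and $\frac1r=\sum_j\frac1{p_j}\le1$. Then*
$$\|H(f)\|_r\lesssim\prod_{j=1}^n\|f_j\|_{p_j}.$$

For $n=3$ and signs $(-1,1,1)$ this is exactly the main theorem of Hu and Lie [HL1], including the cases $p_2=\infty$ and $r=1$.

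### Previous proofs

The bilinear theory goes back to Li [Li] and was developed by Lie [Lie], among others. For $n\ge3$ there are two known approaches.

* Hu and Lie [HL1] treat $n=3$ by wave-packet decompositions, sparse–uniform dichotomies and level set estimates, with separate arguments for about a dozen regimes of scales and frequencies. In [HL2] they reach $r>1/2$ for finite $p_j$.
* Guo, Li and Zhan [GLZ] treat all $n$, for $r>1/2$ and finite $p_j$. Theirs is the most direct route we know, but it omits $p_2=\infty$, and it quotes the central estimate: the smoothing inequality of Kosz, Mirek, Peluse, Wan and Wright [KMPWW, Theorem 6.1]. That inequality rests on an inverse theorem for polynomial corners and on multilinear $L^p$-improving bounds. The theorem of Durcik, Fraccaroli and Roos [DFR], which implies part of the range for $n=3$, also relies on it.

### What is new

The contribution is the proof, which uses only textbook results. Like [KMPWW] and [DR], we obtain smoothing by Peluse's strategy [P, PP] of PET induction [B] followed by degree lowering. Four things make the argument short.

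1. **Degree lowering is one inequality** (Lemma 5), proved by a single use of Gowers–Cauchy–Schwarz. It replaces the usual sequence of $U^2$ inverse theorem, dual–difference interchange, pigeonholing and low-rank lemma (compare [Pr, §6]).
2. **PET induction tracks only top coefficients** (Lemmas 3 and 4). It needs no weight vectors and no concatenation.
3. **Smoothing is proved only for bounded functions on a torus, and in terms of differences.** In this form it transfers at once to the line, uniformly in the scale. The frequency decomposition then has just two cases.
4. **One sharp maximal function argument gives all infinite exponents** (§5). For $n\ge4$, the cases with an input in $L^\infty$ appear to be new.

We also borrow the following ideas. Lemma 3 is modelled on weighted von Neumann inequalities such as [T, Theorem 4.2]. Passing from $n$ dimensions to the line is as in [BK]. Interpolating single-scale decay against shifted square functions is as in [Lie, CDR, HL1]. Summation by parts for the paraproduct appears in [HL1, §10]. The maximal function in §5 comes from [LOPTT]. We do not treat $r<1$.

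### Conventions and standard facts

Write $e(u)=e^{2\pi iu}$ and $\mathbb T=\mathbb R/\mathbb Z$. All functions are Borel, and "1-bounded" means $|f|\le1$. The letter $\sigma$ denotes a positive constant that may change from line to line. Averages are denoted by $\mathbb E$, and $M$ is the uncentred Hardy–Littlewood maximal operator.

We use the maximal theorem, Littlewood–Paley theory, the vector-valued Calderón–Zygmund theorem, multilinear Riesz–Thorin interpolation and restricted-type Marcinkiewicz interpolation; see [Gr]. We also use two further standard facts.

* *Van der Corput's lemma* [SW, Proposition 2.1]. For intervals $J\subset[0,1]$,
$$\Big|\int_J e\Big(\sum_{j=1}^n\zeta_jt^j\Big)dt\Big|\lesssim(\max_j|\zeta_j|)^{-1/n}.$$
* *The Fefferman–Stein inequality* [FS]. If $G\in L^p(\mathbb R)$ and $1<p<\infty$, then $\|G\|_p\lesssim\|G^\#\|_p$, where $G^\#(x)=\sup_{I\ni x}\inf_{z\in\mathbb C}|I|^{-1}\int_I|G-z|$.

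## 2. Smoothing on the torus

Let $X=\mathbb T^n$, let $e_1,\dots,e_n$ be the coordinate vectors, and let $\iint$ denote integration over $X\times\mathbb R$. For $0\le d\le n$, let $\mathcal W_d$ be the class of functions
$$W(x,t)=1_J(t)\,g(x)\,e\Big(\sum_{d<j\le n}\zeta_j(x)t^j\Big)\prod_{1\le j\le d}f_j(x+t^je_j),$$
where $J\subset[0,1]$ is an interval, $g$ and the $f_j$ are 1-bounded, and the $\zeta_j$ are real-valued.

**Theorem 2.** *Let $W\in\mathcal W_d$ and $0<\varepsilon\le1$. Suppose that one of the following holds.*

*(a) For some $j\le d$, we have $f_j=\frac12\big(G-G(\cdot+ve_j)\big)$ with $|G|\le1$ and $|v|\le\varepsilon$.*

*(b) For some $j>d$, we have $|\zeta_j|\ge1/\varepsilon$ everywhere.*

*Then $|\iint W|\lesssim\varepsilon^\sigma$, with constants depending only on $n$.*

We need only $d=n$. The phases $\zeta_j$ are there to allow induction on $d$.

Fix $1\le d\le n$. Let $x'$ denote the coordinates other than $x_d$. Let $\hat f(\xi)$, $\xi\in\mathbb Z$, be the Fourier coefficients of $f$ in $x_d$; they are functions of $x'$. For $a\in\mathbb T$ and $h\in\mathbb T^s$, put
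$$\tau_af=f(\cdot+ae_d),\qquad \Delta_af=f\,\overline{\tau_af},\qquad \Delta_h=\Delta_{h_1}\cdots\Delta_{h_s},\qquad U_s(f)=\mathbb E_{h}\int_X\Delta_hf .$$
Then
$$U_1(f)=\mathbb E_{x'}|\hat f(0)|^2,\qquad U_2(f)=\mathbb E_{x'}\sum_\xi|\hat f(\xi)|^4,\qquad U_{s+1}(f)=\mathbb E_aU_s(\Delta_af).$$
In particular $U_s\ge0$ for $s\ge1$. For $s\ge1$ and 1-bounded $f_\omega$, applying Cauchy–Schwarz $s$ times gives the Gowers–Cauchy–Schwarz inequality [Go]:
$$\Big|\mathbb E_h\int_X\prod_{\omega\in\{0,1\}^s}\tau_{\omega\cdot h}f_\omega\Big|^{2^s}\le U_s(f_0).\tag{1}$$

### 2.1. Control by some $U_s$

A *chirp* is a function $w(x,t)=g(x)e(P_x(t))$, where $|g|\le1$ and each $P_x$ is a real polynomial of degree at most $n$. Chirps are closed under products, conjugation and translation. For a polynomial $Q:\mathbb R\to\mathbb R^n$, a *$Q$-chirp* is a function $w(x+Q(t),t)$ with $w$ a chirp. For a polynomial $R:\mathbb R\to\mathbb R^n$ and $h\in\mathbb R$, put
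$$\partial_{R,h}F(x,t)=F(x,t)\,\overline{F\big(x+R(t)-R(t+h),\,t+h\big)}.$$
In the next two lemmas, constants depend only on $n,\ell,N$.

**Lemma 3.** *Let $W$ be a product of $Q_i$-chirps, $1\le i\le N$, with $\deg Q_i\le\ell$. There are $s=s(n,\ell,N)\ge1$ and polynomials $R_1,\dots,R_s$ of degree at most $\ell$ such that*
$$\Big|\iint WF\Big|^{2^s}\lesssim\int_{[-1,1]^s}\Big|\iint\partial_{R_s,h_s}\cdots\partial_{R_1,h_1}F\Big|\,dh$$
*for every 1-bounded $F$ supported in $X\times[0,1]$. The coefficients of $R_j$ depend polynomially on $h_1,\dots,h_{j-1}$ and on the coefficients of the $Q_i$. Its $t^\ell$-coefficient is independent of $h$ and equals that of one of the $Q_i$.*

*Proof.* We induct on $\ell$. Successive inequalities are chained by Jensen's inequality in the variables $h_j$.

If $\ell=0$, then $W=g\,e(P_x(t))$ is a chirp. Cauchy–Schwarz in $x$ gives
$$\Big|\iint WF\Big|^2\le\int_{-1}^1\Big|\iint e\big(P_x(t)-P_x(t+h)\big)\,\partial_{0,h}F\Big|\,dh .$$
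The degree of the phase has dropped, so after $n+1$ such steps the chirp is gone. Since $Q_1$ is constant, $\partial_{0,h}=\partial_{Q_1,h}$.

For $\ell\ge1$ we perform $N$ rounds. At the start of round $i$, the integrand has the form $W_i\cdots W_NF'$. Here $F'$ is an iterated difference of $F$, and each $W_j$ is a product of a fixed number of $Q$-chirps, whose polynomials have degree at most $\ell$ and the same $t^\ell$-coefficient as $Q_j$.

Let $b\in\mathbb R^n$ be the $t^\ell$-coefficient of $Q_i$. The substitution $x\mapsto x-bt^\ell$ lowers the degrees in $W_i$ to at most $\ell-1$. Apply the inductive hypothesis to $W_i$, with $W_{i+1}\cdots W_NF'$ in the role of $F$. Then undo the substitution, which turns each $\partial_{R,h}$ into $\partial_{R+bt^\ell,h}$.

Thus $W_i$ disappears, and the rest of the integrand is acted on by operators $\partial_{R,h}$ in which $R$ has $t^\ell$-coefficient $b$. Such an operator is multiplicative. It turns a $Q$-chirp into the product of a $Q$-chirp and a $\tilde Q$-chirp, where
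$$\tilde Q(t)=Q(t+h)+R(t)-R(t+h).\tag{2}$$
Since $\tilde Q$ and $Q$ have the same $t^\ell$-coefficient, the integrand has the form required for round $i+1$. ∎

**Lemma 4.** *Suppose in addition that $\ell\ge1$ and that the $t^\ell$-coefficient of each $Q_i$ is $b_ie_d$, with $|b_i|\ge\beta$ for some $\beta\in(0,1]$. Then there are $s_*\ge2$ and $\sigma>0$, depending only on $n,\ell,N$, such that*
$$\Big|\iint f(x)1_J(t)W(x,t)\Big|\lesssim\beta^{-1/2}\,U_{s_*}(f)^\sigma$$
*for all 1-bounded $f$ and all intervals $J\subset[0,1]$.*

*Proof.* Call the integral $\Lambda$, and apply Lemma 3 to $F=f(x)1_J(t)$. The $t^\ell$-coefficient of $R_j$ is $\beta_je_d$ with $|\beta_j|\ge\beta$. By (2),
$$\partial_{R_s,h_s}\cdots\partial_{R_1,h_1}F=1_{J_h}(t)\prod_{\omega\in\{0,1\}^s}f_\omega(x+P_\omega(t)).$$
Here $J_h\subset J$ is an interval, $f_\omega$ is $f$ or $\bar f$ as $\sum_j\omega_j$ is even or odd, $P_0=0$, and
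$$P_\omega(t)=b_\omega(h)\,t^{\ell-1}e_d+\text{lower order terms},\qquad b_\omega(h)=-\ell\sum_j\omega_j\beta_jh_j .$$

Suppose $\ell=1$. Then the product is $\Delta_{h'}f$ with $h_j'=-\beta_jh_j\bmod1$. The map $h_j\mapsto h_j'$ sends Lebesgue measure on $[-1,1]$ to a measure on $\mathbb T$ of density at most $3/\beta$. Hence
$$|\Lambda|^{2^s}\lesssim\beta^{-s}\,\mathbb E_{h'}\Big|\int_X\Delta_{h'}f\Big|\le\beta^{-s}U_{s+1}(f)^{1/2}.$$
This suffices, since $s2^{-s}\le\frac12$.

Suppose $\ell\ge2$. For almost every $h$, the case $\ell-1$ of the lemma applies to the product of the factors with $\omega\ne0$. It gives
$$|\Lambda|^{2^s}\lesssim U_{s_*}(f)^\sigma\int_{[-1,1]^s}\Big(1+\sum_{\omega\ne0}|b_\omega(h)|^{-1/2}\Big)dh\lesssim\beta^{-1/2}U_{s_*}(f)^\sigma .$$
Taking roots completes the induction. ∎

### 2.2. Degree lowering

For $L\ge1$, put $[f]_L=\mathbb E_{x'}\sup_{|\xi|\ge L}|\hat f(\xi)|$.

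**Lemma 5.** *Let $f=\mathbb E_\theta F_\theta$ be an average of 1-bounded functions on $X$ over a probability space. Then for $s\ge1$ and $L\ge1$,*
$$U_{s+2}(f)^{2^s}\le\mathbb E_{h\in\mathbb T^s}\big[\mathbb E_\theta\Delta_hF_\theta\big]_L+3L\,U_{s+1}(f).$$

*Proof.* Put $g_{a,b}=\overline{\tau_af}\;\overline{\tau_bf}\;\tau_{a+b}f$, so that $U_{s+2}(f)=\mathbb E_{a,b}U_s(fg_{a,b})$. In the factor $fg_{a,b}$ at the vertex $\omega=0$, write $f=\mathbb E_\theta F_\theta$. By (1) and Jensen's inequality,
$$U_{s+2}(f)^{2^s}\le\mathbb E_{a,b,\theta}\,U_s(F_\theta\, g_{a,b})=\mathbb E_h\,\mathbb E_{a,b}\int_XE_h\,\Delta_hg_{a,b},\qquad E_h:=\mathbb E_\theta\Delta_hF_\theta .$$
Expanding in Fourier series in $x_d$, the right side equals
$$\mathbb E_{h,x'}\sum_\xi\widehat{E_h}(\xi)\,\overline{\widehat{\Delta_hf}(\xi)}\,\big|\widehat{\Delta_hf}(\xi)\big|^2 .$$
By Parseval, the terms with $|\xi|\ge L$ contribute at most $\mathbb E_h[E_h]_L$. There are at most $3L$ other terms. Since $U_s\ge0$, each is bounded by
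$$\mathbb E_{h,x'}\big|\widehat{\Delta_hf}(\xi)\big|^2=\mathbb E_a\,e(\xi a)\,U_s(\Delta_af)\le U_{s+1}(f).\qquad∎$$

### 2.3. Proof of Theorem 2

For $d=0$ only (b) can hold, and van der Corput's lemma applies for each $x$. Let $d\ge1$, and assume the theorem for $d-1$.

**Step 1: (a) holds with $j=d$.** Write $W=V(x,t)f_d(x+t^de_d)$, where $V\in\mathcal W_{d-1}$ has $\zeta_d=0$. Put
$$F_t(x)=V(x-t^de_d,t),\qquad D=\int_0^1F_t\,dt,\qquad D_h=\int_0^1\Delta_hF_t\,dt .$$
We claim that, uniformly in $h\in\mathbb T^s$,
$$[D_h]_L\lesssim L^{-\sigma}.\tag{3}$$
This includes $s=0$, where $D_h=D$.

To see this, choose Borel functions $\xi(x')\in\mathbb Z$ and $z(x')\in\mathbb C$, with $|\xi|\ge L$ and $|z|=1$, such that $z\,\widehat{D_h}(\xi)$ equals the supremum in the definition of $[D_h]_L$. Substituting $x\mapsto x+t^de_d$ gives
$$[D_h]_L=\iint z(x')\,e(-\xi(x')x_d)\,e(-\xi(x')t^d)\,\Delta_hV(x,t).$$
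Differencing in $x$ preserves the form of $V$. So the integrand lies in $\mathcal W_{d-1}$ and has $\zeta_d=-\xi(x')$. Case (b) of the inductive hypothesis now gives (3).

Let $f=\frac12(D-\tau_{-v}D)$. Then $\iint W=\int_X f_dD=\int_X Gf$, and therefore
$$\Big|\iint W\Big|^2\le\int_X|f|^2=\frac12\int_X(\bar f-\tau_v\bar f)\,D\lesssim U_{s_*}(f)^\sigma.\tag{4}$$
The last step is Lemma 4 with $\ell=d$ and $\beta=1$. Indeed, $F_t(x)$ is $1_J(t)$ times a product of $Q$-chirps with $Q=-t^de_d$ and $Q=t^je_j-t^de_d$ for $j<d$.

It remains to bound $U_{s_*}(f)$. Since $|\hat f(\xi)|\lesssim\min(1,\varepsilon|\xi|)\,|\hat D(\xi)|$, estimate (3) gives
$$U_2(f)\le\mathbb E_{x'}\sup_\xi|\hat f(\xi)|\lesssim L^{-\sigma}+L\varepsilon .$$
Next, $f$ is an average of the functions $F_t$ and $-\tau_{-v}F_t$. For this average, $\mathbb E_\theta\Delta_hF_\theta=\frac12(D_h+\tau_{-v}D_h)$ when $s\ge1$. So Lemma 5 and (3) give
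$$U_{s+2}(f)^{2^s}\lesssim L^{-\sigma}+L\,U_{s+1}(f)\qquad(s\ge1).$$
Take $L=\varepsilon^{-1/2}$ in the first inequality. Once $U_{s+1}(f)\lesssim\varepsilon^\gamma$ is known, take $L=\varepsilon^{-\gamma/2}$ in the second. After finitely many steps we have $U_{s_*}(f)\lesssim\varepsilon^\sigma$, and (4) finishes this case.

**Step 2: all other cases.** For $0<\delta\le1$, let $\rho(v)=\delta^{-2}(\delta-|v|)_+$. Then $\int\rho=1$, $\hat\rho\ge0$ and $\sum_{\xi\in\mathbb Z}\hat\rho(\xi)=1/\delta$. Write
$$f_d=\int(f_d-\tau_vf_d)\,\rho(v)\,dv+\sum_{\xi\in\mathbb Z}\hat\rho(\xi)\,\hat f_d(\xi)\,e(\xi x_d).$$
By Step 1, the integral contributes $O(\delta^\sigma)$ to $\iint W$.

Replacing $f_d$ by $\hat f_d(\xi)e(\xi x_d)$ turns $W$ into a member of $\mathcal W_{d-1}$, with $\zeta_d=\xi$, that still satisfies (a) or (b). Hence $|\iint W|\lesssim\delta^\sigma+\delta^{-1}\varepsilon^\sigma$. Take $\delta=\varepsilon^{\sigma/2}$. ∎

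## 3. Smoothing on the line

**Corollary 6.** *Let $a\in\mathbb R^n$, and let $i\ne i'$ be indices with $|a_i|=\max_j|a_j|>0$. Let $l$ be any index, let $0<v\le\frac14$, and let $J\subset[\frac18,\frac12]$ be an interval. Put*
$$A(f)(x)=\int_J\big[f_l(x+a_lt^l)-f_l(x+a_lt^l+a_lv)\big]\prod_{j\ne l}f_j(x+a_jt^j)\,dt .$$
*Then, with constants depending only on $n$,*
$$\|A(f)\|_1\lesssim v^\sigma\|f_i\|_2\|f_{i'}\|_2\prod_{j\ne i,i'}\|f_j\|_\infty .$$

*Proof.* By dilation, assume $|a_i|=1$.

Suppose first that the $f_j$ are 1-bounded. Fix $x\in\mathbb R$, and regard $y\mapsto f_j(x+a\cdot y)$, $y\in[0,1)^n$, as a function on $X$. For $y\in[0,\frac14)^n$, the points $y+t^je_j$ and $y+(t^l+v)e_l$ stay in $[0,1)^n$. So Theorem 2(a), with $d=n$ and a suitable $g$, gives
$$\int_{[0,1/4)^n}|A(f)(x+a\cdot y)|\,dy\lesssim v^\sigma .$$
Let $I$ be a unit interval. Integrating in $x$ over its concentric dilate $(n+1)I$, we obtain
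$$\|A(f)\|_{L^1(I)}\lesssim v^\sigma\prod_j\|f_j\|_\infty.$$

Next let $\theta(t)=a_it^i-a_{i'}t^{i'}$. On $[\frac18,\frac12]$, the derivative of $t^{1-i'}\theta'(t)$ has size comparable to 1. So $\theta'$ has at most one zero there, and $\int_J|\theta'|^{-1/2}\lesssim1$. It follows that $\theta$ pushes $1_J\,dt$ forward to a density with $L^{3/2}$ norm $O(1)$. Young's inequality gives
$$\|A(f)\|_1\lesssim\|f_i\|_{3/2}\|f_{i'}\|_{3/2}\prod_{j\ne i,i'}\|f_j\|_\infty .$$

Interpolating the last two bounds gives the asserted estimate for $\|A(f)\|_{L^1(I)}$. On $I$, the function $A(f)$ depends only on the restrictions of the $f_j$ to $3I$. Sum over a partition of $\mathbb R$ into unit intervals, using Cauchy–Schwarz. ∎

## 4. Summing the scales: finite exponents

Fix an even $\varphi\in C_c^\infty([-2,2])$ equal to 1 on $[-1,1]$. Put $\psi(t)=(\varphi(4t)-\varphi(8t))/t$. This function is odd, is supported in $\frac18\le|t|\le\frac12$, and satisfies $\sum_k2^k\psi(2^kt)=1/t$. Let
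$$T_k(f)(x)=\int\prod_{j=1}^nf_j(x+a_{j,k}t^j)\,\psi(t)\,dt,\qquad a_{j,k}=c_j2^{-jk}.$$
Then $\sum_{|k|\le N}T_k(f)\to H(f)$ pointwise. By Fatou's lemma, it suffices to bound $\sum_{k\in K}T_k$ uniformly over finite $K\subset\mathbb Z$. The individual $T_k$ are uniformly bounded, by the inequalities of Minkowski and Hölder.

For $\phi\in C_c^\infty$, let $P_l^\phi$ be the Fourier multiplier with symbol $\phi(2^{-l}\xi)$. We recall the shifted maximal and square function bounds (see [Mu]). For $1<p<\infty$ and $y\in\mathbb R$,
$$\Big\|\,\big\|P^\phi_lf(\cdot+2^{-l}y)\big\|_{\ell^q(l\in\mathbb Z)}\Big\|_p\lesssim\log(2+|y|)\,\|f\|_p.\tag{5}$$
This holds for $q=\infty$, and also for $q=2$ if $\phi(0)=0$. Indeed, the $L^q$ bound is immediate. For an increment $z$, the $l$-th kernel contributes
$$O\Big(\min\Big\{2^l|z|,\ 1,\ \frac{1+|y|}{2^l|z|}\Big\}\Big)$$
to the Hörmander integral. These contributions sum to $O(\log(2+|y|))$, so the vector-valued Calderón–Zygmund theorem gives (5).

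Let $\chi_0=\varphi$, and let $\chi_m(\xi)=\varphi(2^{-m}\xi)-\varphi(2^{1-m}\xi)$ for $m\ge1$. Write $P_{l,m}=P_l^{\chi_m}$. For $\mathbf m\in\mathbb Z_{\ge0}^n$, put $|\mathbf m|=\max_jm_j$ and
$$T_{k,\mathbf m}(f)=T_k(P_{k,m_1}f_1,\,P_{2k,m_2}f_2,\dots,P_{nk,m_n}f_n).$$
Thus $T_k=\sum_{\mathbf m}T_{k,\mathbf m}$.

**Proposition 7.** *Let $1<p_j<\infty$ and $\frac1r=\sum_j\frac1{p_j}<1$. Uniformly in $\mathbf m$ and in finite $K\subset\mathbb Z$,*
$$\Big\|\sum_{k\in K}T_{k,\mathbf m}(f)\Big\|_r\lesssim2^{-\sigma|\mathbf m|}\prod_j\|f_j\|_{p_j}.$$

Let $B=\{j:m_j\ge1\}$. The proof has two cases.

### Case 1: $B$ has at least two elements

Let $\{i,i'\}=\{\min B,\max B\}$. For each $k$, the largest $|a_{j,k}|$ with $j\in B$ occurs at $i$ or at $i'$.

The amplitude $\alpha(x,t)=\psi(t)\prod_{j\notin B}P_{jk,0}f_j(x+a_{j,k}t^j)$ satisfies $|\partial_t\alpha|\lesssim\prod_{j\notin B}\|f_j\|_\infty$. Write $\alpha(x,t)=\int_{1/8}^t\partial_u\alpha(x,u)\,du$. Then the part $t>0$ of $T_{k,\mathbf m}(f)(x)$ is bounded by a constant times
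$$\prod_{j\notin B}\|f_j\|_\infty\int_{1/8}^{1/2}\Big|\int_u^{1/2}\prod_{j\in B}P_{jk,m_j}f_j(x+a_{j,k}t^j)\,dt\Big|\,du .$$
The part $t<0$ is the same, up to the signs of the $a_{j,k}$.

Choose $l$ with $m_l=|\mathbf m|$, and put $v=2^{-m_l-2}$. On the spectrum of $P_{lk,m_l}f_l$ we have $\frac18\le|va_{l,k}\xi|\le\frac12$, so we may divide there by $1-e(va_{l,k}\xi)$. Thus
$$P_{lk,m_l}f_l=g-g(\cdot+a_{l,k}v),$$
where $g$ is the convolution of $P_{lk,m_l}f_l$ with a kernel of $L^1$ norm $O(1)$.

Apply Corollary 6 to the inner integral, using the function 1 and the coefficient 0 at the indices outside $B$. We get
$$\|T_{k,\mathbf m}(f)\|_1\lesssim2^{-\sigma|\mathbf m|}\|P_{ik,m_i}f_i\|_2\|P_{i'k,m_{i'}}f_{i'}\|_2\prod_{j\ne i,i'}\|f_j\|_\infty .$$
By Cauchy–Schwarz and Plancherel,
$$\sum_k\|T_{k,\mathbf m}(f)\|_1\lesssim2^{-\sigma|\mathbf m|}\|f_i\|_2\|f_{i'}\|_2\prod_{j\ne i,i'}\|f_j\|_\infty.\tag{6}$$

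On the other hand, fix $t$ and sum the absolute values of the integrands of $T_{k,\mathbf m}$ over $k$. The sum is at most a product of two shifted square functions, for $i$ and $i'$, and $n-2$ shifted maximal functions. The shifts are $y=c_j2^{m_j}t^j$. By (5), Hölder and Minkowski,
$$\Big\|\sum_{k\in K}T_{k,\mathbf m}(f)\Big\|_r\lesssim(1+|\mathbf m|)^n\prod_j\|f_j\|_{p_j}$$
throughout the range of the proposition. That range is open, so interpolation with (6) settles this case.

### Case 2: $B$ has at most one element

Write $2^k\circ\xi=(2^k\xi_1,\dots,2^{nk}\xi_n)$. The $n$-linear symbol of $T_{k,\mathbf m}$ is $\mu(2^{-k}\circ\xi)$, where
$$\mu(\xi)=\prod_j\chi_{m_j}(\xi_j)\int e\Big(\sum_jc_j\xi_jt^j\Big)\psi(t)\,dt .$$
Since $\psi$ is odd, $\mu(0)=0$. If $|\mathbf m|$ is large, one monomial dominates the phase. Integration by parts then shows that every Schwartz seminorm of $\mu$ is $O(2^{-|\mathbf m|})$. The next lemma therefore completes the proof of Proposition 7.

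**Lemma 8.** *Let $\mu$ be a Schwartz function on $\mathbb R^n$ with $\mu(0)=0$. The $n$-linear operator with symbol $\Sigma(\xi)=\sum_{k\in K}\mu(2^{-k}\circ\xi)$ is bounded in the range of Proposition 7. Its norm is controlled by a Schwartz seminorm of $\mu$, uniformly in $K$.*

*Proof.* We begin with the usual Coifman–Meyer reduction. The functions $\Sigma(2^k\circ\xi)$ and their derivatives are bounded on compact subsets of $\mathbb R^n\setminus\{0\}$, uniformly in $k$ and $K$. Choose $\eta_j\in C_c^\infty(\{\xi_j\ne0\})$ with $\sum_{j,k}\eta_j(2^{-k}\circ\xi)=1$ for $\xi\ne0$. Expand $\eta_j(\xi)\Sigma(2^k\circ\xi)$ in a Fourier series on a fixed large cube, and multiply by a product cutoff equal to 1 on the support of $\eta_j$.

This writes our operator as a sum, with rapidly decreasing coefficients, of operators
$$\sum_kb_k\prod_{i=1}^nP^{\phi_i}_{ik}f_i,\qquad|b_k|\le1.\tag{7}$$
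Here the $\phi_i$ are modulations of fixed $C_c^\infty$ functions, and one of them, $\phi_j$, vanishes near 0. All constants below grow at most polynomially in the modulation parameters. By Fatou's lemma, it suffices to bound finite sums (7).

If $\phi_i(0)=0$ for some $i\ne j$, then (7) is dominated by a product of two square functions and $n-2$ maximal functions, and we are done. Writing $\phi_i=\phi_i(0)\varphi+(\phi_i-\phi_i(0)\varphi)$, we may therefore assume $\phi_i=\varphi$ for all $i\ne j$.

Single terms are bounded. So we may also assume that $k$ runs over an interval contained in $[k_0,\infty)$ or in $(-\infty,-k_0]$, with $k_0$ a large constant. Order the indices $i$ by the size of $2^{ik}$. This order does not depend on $k$, and consecutive sizes differ by a factor of at least $2^{k_0}$.

For a finite sequence of functions $u=(u_k)$, put $u^*=\sup_l|\sum_{k\le l}u_k|$. If, for a fixed $i$, each $u_k$ has spectrum in $|\xi|\sim2^{ik}$, then
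$$\|u^*\|_q\lesssim\Big\|\Big(\sum_k|u_k|^2\Big)^{1/2}\Big\|_q\qquad(1<q<\infty).\tag{8}$$
Indeed, after splitting $k$ into boundedly many residue classes, the partial sums are smooth frequency truncations of the full sum. So (8) follows from the maximal theorem and the Littlewood–Paley inequality.

Let $u_k$ be the product of $b_k$, the $j$-th factor of (7), and all lower factors. Its spectrum lies in $|\xi|\sim2^{jk}$. By (8), using a square function for $f_j$ and maximal functions for the other inputs, $u^*$ satisfies the Hölder-type bound in the inputs used so far.

We now adjoin the remaining factors in increasing order and check that this property persists. Let $g_k=P^\varphi_{ik}f_i$ be the next factor, and put $S_l=\sum_{k\le l}u_k$. Summation by parts gives
$$\sum_{k\le l}u_kg_k=S_lg_l-\sum_{k\le l}S_{k-1}(g_k-g_{k-1}).$$
The spectrum of $S_{k-1}$ lies in $|\xi|\lesssim2^{ik-k_0}$, so that of $S_{k-1}(g_k-g_{k-1})$ lies in $|\xi|\sim2^{ik}$. Let $q$ be the Hölder exponent for $u^*$, and let $1/\tilde q=1/q+1/p_i$. By (8),
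$$\|(ug)^*\|_{\tilde q}\lesssim\Big\|u^*\Big(Mf_i+\Big(\sum_k|g_k-g_{k-1}|^2\Big)^{1/2}\Big)\Big\|_{\tilde q}\lesssim\|u^*\|_q\|f_i\|_{p_i}.$$
Once the last factor is adjoined, this bounds (7). ∎

## 5. The full range

We now prove Theorem 1. Put $p_0=r'$ and $a_{0,k}=0$, and take $f_0\in L^{p_0}$. As before, we may assume $K\subset[k_0,\infty)$ or $K\subset(-\infty,-k_0]$. Put $(i,i')=(1,n)$ in the first case and $(i,i')=(n,1)$ in the second. Then $\lambda_k=2^{-ik}$ is the largest spatial scale in $T_k$. In this section, $j$ ranges over $\{0,\dots,n\}\setminus\{i\}$.

Let $\theta_{j,k}(t)=a_{j,k}t^j-a_{i,k}t^i$. If $k_0$ is large, then $|\theta_{j,k}|\le\lambda_k$ and $|\theta_{j,k}'|\sim\lambda_k$ for $\frac18\le|t|\le\frac12$. Put
$$G_k(y)=\int\prod_jf_j(y+\theta_{j,k}(t))\,\psi(t)\,dt,\qquad G^m=\sum_{k\in K}P_{ik,m}G_k .$$
Then
$$\int f_0\sum_{k\in K}T_k(f)=\sum_{m\ge0}\int f_i\,G^m.$$

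Call a tuple $(p_j)_{j\ne i}$ in $(1,\infty]$ *admissible* if $p_{i'}<\infty$ and $\frac1p:=\sum_j\frac1{p_j}<1$. The exponents of Theorem 1 are admissible, with $p$ conjugate to $p_i$. So it suffices to prove, for all admissible tuples,
$$\|G^m\|_p\lesssim2^{-\sigma m}\prod_j\|f_j\|_{p_j}.\tag{9}$$
If all $p_j$ are finite, (9) follows from Proposition 7 by duality, after summing over $\mathbf m$ with $m_i=m$. The constant is independent of $K$.

**Step 1: a bound with a small loss.** For an admissible tuple $(q_j)$ of finite exponents, put
$$\mathcal M(x)=\sup_{I\ni x}\prod_j\Big(\frac1{|I|}\int_I|f_j|^{q_j}\Big)^{1/q_j}.$$
We claim that $(G^m)^\#\lesssim(1+m)\mathcal M$. Hölder's inequality in $t$ and a change of variables give, for all $x$ and $y$,
$$|G_k(y)|\lesssim\prod_j\Big(\frac1{\lambda_k}\int_{y-\lambda_k}^{y+\lambda_k}|f_j|^{q_j}\Big)^{1/q_j}\lesssim\Big(1+\frac{|x-y|}{\lambda_k}\Big)\mathcal M(x).\tag{10}$$
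The kernel of $P_{ik,m}$ is an $L^1$-normalized Schwartz function at scale $2^{-m}\lambda_k$. Fix an interval $I\ni x$, and split the sum defining $G^m$ into two parts.

*Terms with $\lambda_k>|I|$.* By (10), on $I$ the function $P_{ik,m}G_k$ is $O(\mathcal M(x))$, and its derivative is $O(2^m\lambda_k^{-1}\mathcal M(x))$. The total oscillation of these terms on $I$ is therefore at most a constant times
$$\mathcal M(x)\sum_{\lambda_k>|I|}\min\{1,\,2^m|I|/\lambda_k\}\lesssim(1+m)\mathcal M(x).$$

*Terms with $\lambda_k\le|I|$.* Replace each $f_j$ by $f_j1_{5I}$. This does not change $G_k$ on $3I$. By (10) and the decay of the kernel, it changes $P_{ik,m}G_k$ on $I$ by $O(\lambda_k|I|^{-1}\mathcal M(x))$. These errors sum to $O(\mathcal M(x))$. After the replacement, apply (9) to this part of the sum, with the finite exponents $q_j$. It shows that the mean absolute value of this part on $I$ is $O(\mathcal M(x))$.

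This proves the claim. If $f_j\in L^{p_j}$ with $(p_j)$ admissible, then $G^m\in L^p$, because $K$ is finite. So the Fefferman–Stein inequality gives
$$\|G^m\|_p\lesssim(1+m)\|\mathcal M\|_p.\tag{11}$$
We can choose admissible finite exponents $q_j<p_j$. The maximal theorem and Hölder's inequality then give, for every admissible tuple,
$$\|G^m\|_p\lesssim(1+m)\prod_j\|f_j\|_{p_j}.\tag{12}$$

**Step 2: decay at one extreme tuple.** Let $|f_j|\le1$ for $j\ne i'$, and let $|f_{i'}|\le1_E$ with $|E|<\infty$. For $0<\delta\le1$, put $\Omega=\{M1_E>\delta\}$, so that $|\Omega|\lesssim|E|/\delta$. Split each $f_j$ with $j\ne i'$ as $f_j1_\Omega+f_j1_{\Omega^c}$, and expand $G^m$ accordingly.

For the term in which all these functions are restricted to $\Omega$, use (9) with every $p_j=2n$. This term has $L^2$ norm $O(2^{-\sigma m}\delta^{-1/2}|E|^{1/2})$.

In every other term, some function vanishes on $\Omega$. So only intervals $I\not\subset\Omega$ contribute to $\mathcal M$, and these satisfy $|E\cap I|\le\delta|I|$. Taking $q_{i'}=4/3$ and $q_j=4n$ for $j\ne i'$, we get
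$$\mathcal M\le\min\{\delta,M1_E\}^{3/4}\le\delta^{1/8}(M1_E)^{5/8}.$$
By (11) and the boundedness of $M$ on $L^{5/4}$, such a term has $L^2$ norm $O((1+m)\delta^{1/8}|E|^{1/2})$.

Choosing $\delta=2^{-\sigma m}$ gives $\|G^m\|_2\lesssim2^{-\sigma m}|E|^{1/2}$, with a smaller $\sigma$. Thus the linear map $f_{i'}\mapsto G^m$ has restricted type $(2,2)$ with exponentially decaying norm. By (12), it has strong type $(4,4)$ with norm $O(1+m)$. Marcinkiewicz interpolation proves (9) for the tuple with $p_{i'}=3$ and all other $p_j=\infty$.

**Step 3: interpolation.** Let $\pi_0=(1/p_j)_j$ correspond to this tuple, and let $\pi$ correspond to any admissible tuple. For small $\eta>0$, the point $\pi_1=\pi+\eta(\pi-\pi_0)$ is also admissible, and
$$\pi=\frac{\eta}{1+\eta}\,\pi_0+\frac1{1+\eta}\,\pi_1.$$
Interpolating between (9) at $\pi_0$ and (12) at $\pi_1$ gives (9) at $\pi$. Summing over $m$ proves Theorem 1. ∎
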